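\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cl}{\opn{Cl}}
\newcommand{\Pic}{\opn{Pic}}
\newcommand{\Sym}{\opn{Sym}}
\newcommand{\End}{\opn{End}}
\newcommand{\dlog}{\opn{dlog}}

\title[Left and Right Differential Operators]{Left and Right
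Differential Operators on Normal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

\section{Introduction}

Integration by parts identifies the Weyl algebra with its opposite ring.
On any smooth variety, tensoring with the canonical bundle turns left
$\D$-modules into right $\D$-modules. Now let $R$ be a singular
commutative algebra over a field $k$, and let $\D(R)$ be Grothendieck's
ring of $k$-linear differential operators on $R$. How much of this symmetry
survives?

In \cite{QG} E.\ Quinlan-Gallego takes up the question of when $\D(R)$
is isomorphic to its opposite ring $\D(R)^{\op}$. He proves that it is,
under mild hypotheses, when $R$ is a Gorenstein local ring or a ring of
invariants. The Gorenstein case rests on a right action of $\D(R)$ on the
canonical module. Right actions on dualizing objects had been constructed
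by A.\ Yekutieli \cite{Ye2}, \cite{Ye3}. In the other direction, there are
non-normal rings for which $\D(R)$ is noetherian on one side only
\cite{SS}, \cite{Tr}. For normal singularities the results we know of give
only sufficient conditions.

Here we answer the question for all normal local domains essentially of
finite type over an algebraically closed field of characteristic $0$. The
answer is that a multiple of the canonical class must be
\emph{algebraically equivalent to zero}. For isomorphisms which preserve the
subring $R$ we get a complete answer in every characteristic, and $R$ need
not be local. We then show that even the weaker symmetry, an equivalence
between left and right modules, can fail for an isolated rational
singularity.

\subsection{Algebraically trivial divisor classes}
Fix an algebraically closed field $k$. All homomorphisms of algebras and all
equivalences of categories are $k$-linear. Let $R$ be a normal domain,
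essentially of finite type over $k$, with canonical module $\omega_R$.
Choose a normal projective variety $X$ such that $R$ is a localization of
the coordinate ring of an affine open subset of $X$. Restriction of Weil
divisors is a surjection of class groups $\Cl(X) \to \Cl(R)$. Let
$\Cl^0(X)$ be the group of classes algebraically equivalent to zero, and let
$\Cl^0(R)$ be its image. Put
\[ \Cl^{\tau}(R) := \{ c \in \Cl(R) \mid mc \in \Cl^0(R)
\text{ for some integer } m \text{ invertible in } k \} . \]
For a local ring $R = \cO_{X,x}$, the condition
$[\omega_R] \in \Cl^{\tau}(R)$ says that some such multiple $mK_X$ is
algebraically equivalent to a divisor whose support does not contain $x$.

\subsection{The results}
By an \emph{involution} we mean an anti-automorphism whose square is the
identity.

\bigskip \noindent
{\bf Theorem \ref{thm:main}:}\ (Symmetry)\
The following are equivalent:
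\begin{enumerate}
\item[(i)] $\D(R)$ has an anti-automorphism mapping $R$ onto itself.
\item[(ii)] $\D(R)$ has an involution which is the identity on $R$.
\item[(iii)] $[\omega_R] \in \Cl^{\tau}(R)$.
\end{enumerate}
If $R$ is local and $\opn{char} k = 0$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\D(R) \cong \D(R)^{\op}$.
\end{enumerate}

\bigskip
The other two theorems concern cones over $k = \C$. For a smooth projective
variety $Y$ of positive dimension and an ample line bundle $L$, let
$S = \bigoplus_{j \geq 0} H^0(Y, L^j)$, and let $R$ be the local ring of $S$
at the vertex. Let $\Lambda$ be either $\D(S)$ or $\D(R)$.

\bigskip \noindent
{\bf Theorem \ref{thm:morita}:}\ (Morita equivalence)\
Suppose $Y$ is not uniruled and $H^0(Y, \Sym^i T_Y) = 0$ for all $i > 0$.
(Both conditions hold if $K_Y$ is ample.) Then $\Lambda$ is Morita
equivalent to $\Lambda^{\op}$ if and only if it is isomorphic to
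$\Lambda^{\op}$, and this happens if and only if $K_Y$ is numerically
equivalent to a rational multiple of $L$.

\bigskip \noindent
{\bf Theorem \ref{thm:example}:}\ (Failure of side changing)\
Let $W$ be a smooth cubic surface, $Y = \PP^1 \times \PP^1 \times W$ and
$L = \cO(1) \boxtimes \cO(2) \boxtimes \cO_W(1)$. Then $\opn{Spec} S$ has an
isolated rational singularity, and the categories of left and of right
$\Lambda$-modules are not equivalent.

\bigskip
We do not treat non-normal rings. In positive characteristic, and for
general non-local rings, we do not classify the anti-automorphisms which move
$R$. The Morita problem is decided only for the cones above.

\subsection{Applications}
Let $R$ be local and $\opn{char} k = 0$. If $R$ has rational singularities,
then
\[ \D(R) \cong \D(R)^{\op} \quad \Longleftrightarrow \quad
R \text{ is } \Q\text{-Gorenstein} \]
(Corollary \ref{cor:rational}). So the symmetry already fails for the
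$2 \times 3$ matrices of rank at most $1$, localized at the origin. It holds
for the cone over every polarized smooth curve, although these cones are
usually not $\Q$-Gorenstein (Corollary \ref{cor:cone}). Unlike the Gorenstein
and $\Q$-Gorenstein properties, it is not determined by the completion of $R$
(Example \ref{exa:completion}).

\subsection{Plan of the paper} \mbox{} \\
{\bf Section 1}: operators on divisorial ideals, transposition, and
automorphisms at the generic point. This material is essentially known.

\medskip \noindent
{\bf Section 2}: the divisors which occur as residues of closed $1$-forms.

\medskip \noindent
{\bf Section 3}: classification of the twisted rings $\D(M)$, and the
symmetry theorem.

\medskip \noindent
{\bf Section 4}: cones without operators of negative degree.

\medskip \noindent
{\bf Section 5}: from Morita equivalences to isomorphisms.

\medskip \noindent
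{\bf Section 6}: the example with a rational singularity.

\section{Differential Operators on Divisorial Ideals}

In Sections 1--3 the ring $R$ and the variety $X$ are as in \S 0.1. Let $K$
be the fraction field of $R$ and $n$ its transcendence degree over $k$. The
case $n = 0$ is trivial, so assume $n \geq 1$.

The letter $\p$ denotes a prime of $R$ of height one, with valuation $v_\p$
and uniformizer $t_\p$. The ring $R_\p$ is a localization of a smooth
$k$-algebra. It has \emph{coordinates} $y_1 = t_\p, y_2, \ldots, y_n$, that
is, elements whose differentials form a basis of $\Omega^1_{R_\p}$. Write
$\partial_1, \ldots, \partial_n$ for the dual derivations. In characteristic
$0$ they generate $\D(R_\p)$ over $R_\p$. In characteristic $p$ the letter
$q$ runs over the powers of $p$. In this case the coordinates form a
$p$-basis of $R_\p$, and
\begin{equation} \label{eqn:level}
\D(K) = \bigcup_q \End_{K^q}(K) ,
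\end{equation}
see \cite[Theorem 1.4.9]{Ye1}.

\begin{dfn}
For a nonzero $k$-subspace $M \subset K$ put
\[ \D(M) := \{ P \in \D(K) \mid P(M) \subset M \} . \]
\end{dfn}

If $M$ is a fractional ideal of $R$, this is the usual ring of differential
operators on the module $M$. We recall its behavior under localization
(cf.\ \cite[\S 16.8]{EGA}). Any multiplicative set
$\Sigma \subset R \setminus \{0\}$ is a two-sided Ore set in $\D(M)$, and
$\Sigma^{-1} \D(M) = \D(\Sigma^{-1} M)$. Suppose that $M$ is
\emph{divisorial}, that is, $M = \bigcap_\p M_\p$. Writing
$M_\p = t_\p^{v_\p(M)} R_\p$, we get
\begin{equation} \label{eqn:intersect}
\D(M) = \bigcap_\p \D(M_\p), \qquad
\D(M_\p) = t_\p^{v_\p(M)} \, \D(R_\p) \, t_\p^{-v_\p(M)} .
\end{equation}
The class $[M] \in \Cl(R)$ is that of the divisor $-\sum v_\p(M) \p$.

\begin{lem} \label{lem:extend}
Let $M, N$ be divisorial ideals. The isomorphisms $\D(M) \to \D(N)$ which
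are the identity on $R$ are the restrictions of those automorphisms $\phi$ of
$\D(K)$ which are the identity on $K$ and satisfy
$\phi(\D(M_\p)) = \D(N_\p)$ for all $\p$.
\end{lem}

\begin{proof}
An isomorphism fixing $R$ extends to the Ore localizations at
$R \setminus \p$ and at $R \setminus \{0\}$. The converse follows from
(\ref{eqn:intersect}).
\end{proof}

We use the right action of $\D(K)$ on $\Omega^n_K$ in the form given in
\cite[\S 5]{Ye2}. Elements of $K$ act by multiplication, and a derivation acts
by minus its Lie derivative. In characteristic $p$, an operator in
$\End_{K^q}(K)$ acts by its adjoint for the perfect pairing
\begin{equation} \label{eqn:pairing}
K \times \Omega^n_K \to \Omega^n_{K^q}, \qquad
(a, \alpha) \mapsto \opn{Tr}_{K/K^q}(a \alpha) ,
\end{equation}
where the trace is the iterated Cartier operator. Given
$0 \neq \nu \in \Omega^n_K$, define the \emph{transpose} $P^\nu$ by
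$(f\nu) \cdot P = P^\nu(f) \nu$. Then $P \mapsto P^\nu$ is an
anti-automorphism of $\D(K)$ fixing $K$, and $P^{g\nu} = g^{-1} P^\nu g$ for
$g \in K^\times$.

Fix $\nu$, and identify $\omega_R$ with the divisorial ideal of all $f \in K$
such that $f \nu \in \Omega^n_{R_\p}$ for every $\p$. The next statement is
known (cf.\ \cite{Ye3}, \cite{QG}); in the normal case the proof is short.

\begin{prop} \label{prop:transpose} {\rm (Transposition)}\
The map $P \mapsto P^\nu$ is an isomorphism
$\D(R)^{\op} \to \D(\omega_R)$, and it is the identity on $R$.
\end{prop}

\begin{proof}
Choose coordinates at $\p$, and write
$dy_1 \wedge \cdots \wedge dy_n = g\nu$. Then $(\omega_R)_\p = g R_\p$. We
claim that transposition with respect to $g\nu$ maps $\D(R_\p)$ onto itself.
In characteristic $0$ this holds because it sends $\partial_i$ to
$-\partial_i$. In characteristic $p$ the pairing (\ref{eqn:pairing}) restricts
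to a perfect pairing of the free $R_\p^q$-modules $R_\p$ and
$\Omega^n_{R_\p}$. Indeed, the monomials $\prod y_i^{a_i}$ and the forms
$\prod y_i^{q-1-a_i} \cdot g\nu$, for $0 \leq a_i < q$, are dual bases. So an
operator preserves one of these modules exactly when its adjoint preserves the
other.

It follows that $\D(R_\p)^\nu = g \D(R_\p) g^{-1} = \D((\omega_R)_\p)$. Now
use (\ref{eqn:intersect}).
\end{proof}

The following description of automorphisms is familiar from the theory of
twisted differential operators \cite{BB}, and in characteristic $p$ from the
theory of stratified line bundles \cite{Gi}.

\begin{lem} \label{lem:aut}
Let $M, N$ be divisorial ideals, and put $e_\p := v_\p(N) - v_\p(M)$.
\begin{enumerate}
\item[(a)] Let $\opn{char} k = 0$. The automorphisms of $\D(K)$ fixing $K$
correspond to the closed forms $\eta \in \Omega^1_K$, by the rule
$\phi_\eta(\partial) = \partial - \eta(\partial)$ for derivations $\partial$.
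One has $\phi_\eta(\D(M_\p)) = \D(N_\p)$ if and only if
$\eta - e_\p \dlog t_\p \in \Omega^1_{R_\p}$.

\item[(b)] Let $\opn{char} k = p$. The automorphisms $\phi$ of $\D(K)$ fixing
$K$ are given by the sequences $u_q \in K^\times$ with
$u_{pq} \in u_q (K^\times)^q$, by the rule $\phi(P) = u_q P u_q^{-1}$ for
$P \in \End_{K^q}(K)$. One has $\phi(\D(M_\p)) = \D(N_\p)$ if and only if
$v_\p(u_q) \equiv e_\p \pmod q$ for all $q$.

\item[(c)] Every anti-automorphism of $\D(K)$ fixing $K$ is an involution.
\end{enumerate}
\end{lem}

\begin{proof}
(a)\ If $\phi$ fixes $K$, then $\partial - \phi(\partial)$ commutes with $K$,
so it lies in $K$. It is $K$-linear in $\partial$, and hence equals
$\eta(\partial)$ for a $1$-form $\eta$. The rule preserves Lie brackets exactly
when $d\eta = 0$. In that case it extends to $\D(K)$, which is the enveloping
algebra of the pair $(K, \opn{Der}_k K)$.

We have $\phi_\eta \phi_{\eta'} = \phi_{\eta + \eta'}$, and $\phi_{\dlog f}$ is
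conjugation by $f$. By (\ref{eqn:intersect}) it remains to see that $\phi_\eta$
maps $\D(R_\p)$ onto itself if and only if all the $\eta(\partial_i)$ lie in
$R_\p$. This holds because $\D(R_\p) \cap K = R_\p$, and the $\partial_i$
generate $\D(R_\p)$ over $R_\p$.

\medskip \noindent (b)\
The ring $\End_{K^q}(K)$ is the centralizer of $K^q$, so $\phi$ preserves it.
By the Skolem--Noether theorem $\phi$ acts on it as conjugation by an element
$u_q$, unique up to $(K^\times)^q$. This element commutes with $K$, so it lies
in $K^\times$. Uniqueness gives the relation between $u_q$ and $u_{pq}$.
Conversely, any such sequence defines an automorphism by (\ref{eqn:level}).

The equality $\phi(\D(M_\p)) = \D(N_\p)$ says that for each $q$ the
$R_\p^q$-lattices $u_q M_\p$ and $N_\p$ have the same endomorphism ring inside
$\End_{K^q}(K)$. Two lattices over a discrete valuation ring have the same
endomorphism ring exactly when they are homothetic. Here this means
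$u_q M_\p = c^q N_\p$ for some $c \in K^\times$, which is the stated
congruence.

\medskip \noindent (c)\
Let $\tau$ be such an anti-automorphism. In characteristic $0$ we have
$[\tau(\partial), f] = -\partial(f)$ for $f \in K$. So
$\tau(\partial) = -\partial + a$ with $a \in K$, and
$\tau^2(\partial) = \partial$. In characteristic $p$, transposition on
$\End_{K^q}(K)$ is the adjoint for the symmetric form
$(a,b) \mapsto \opn{Tr}(ab\nu)$, so it is an involution. By (b),
$\tau(P) = u_q P^\nu u_q^{-1}$ on this subring, and therefore
$\tau^2(P) = u_q (u_q^{-1} P u_q) u_q^{-1} = P$.
\end{proof}

\section{Residues of Closed 1-Forms}

We shall need three classical facts on algebraic equivalence.
\begin{enumerate}
\item[(A1)] The group $\Cl^0(X)$ is divisible. (It is generated by homomorphic
images of Jacobians of curves; cf.\ \cite[\S\S 10.3, 19.1]{Fu}.)
\item[(A2)] The group $\Cl(X) / \Cl^0(X)$ is finitely generated. This is the
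theorem of the base for normal projective varieties \cite[Ch.\ 6]{La}.
\item[(A3)] Let $F$ be a divisor and $H$ an ample divisor on a smooth
projective variety of dimension $n \geq 2$. If
$F \cdot H^{n-1} = F^2 \cdot H^{n-2} = 0$, in particular if $F$ is numerically
trivial, then a positive multiple of $F$ is algebraically equivalent to zero
\cite[\S 9.6]{Kl}.
\end{enumerate}

For the rest of this section $\opn{char} k = 0$. Fix a projective resolution of
singularities $\pi : \tilde X \to X$. Then
\begin{equation} \label{eqn:push}
\Cl^0(X) = \pi_* \Pic^0(\tilde X) .
\end{equation}
Indeed, $\pi_*$ preserves algebraic equivalence, and a family of divisors on
$X$ parametrized by a smooth curve is the push-forward of its strict transform.

\begin{dfn}
A divisor $E = \sum e_\p \p$ on $\opn{Spec} R$ is a \emph{residue divisor} if
there is a closed form $\eta \in \Omega^1_K$ such that
$\eta - e_\p \dlog t_\p \in \Omega^1_{R_\p}$ for all $\p$.
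\end{dfn}

The definition puts no restriction on the poles of $\eta$ along the other prime
divisors of $\tilde X$. The next lemma deals with these poles.

\begin{lem} \label{lem:normalform}
Let $\cO \subset K$ be the local ring of a prime divisor on $\tilde X$, with
uniformizer $t$. Every closed form $\eta \in \Omega^1_K$ can be written as
\[ \eta = c \dlog t + dh + \beta, \qquad c \in k, \ h \in K, \
\beta \in \Omega^1_{\cO} . \]
\end{lem}

\begin{proof}
Choose coordinates $t, y_2, \ldots, y_n$, and write
\[ \eta = t^{-m} \Bigl( a \dlog t + \sum_{i \geq 2} b_i \, dy_i \Bigr),
\qquad a, b_i \in \cO, \ m \geq 0 . \]
Since $\eta$ is closed,
\begin{equation} \label{eqn:closed}
\partial_i a = t \partial_1 b_i - m b_i \qquad (i \geq 2) .
\end{equation}
Suppose $m > 0$. After adding $d(a t^{-m}/m)$ we may assume $a \in t\cO$. Then
$\partial_i a \in t\cO$ for $i \geq 2$, and (\ref{eqn:closed}) gives
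$b_i \in t\cO$. So we can lower $m$ by one. When $m = 0$, equation
(\ref{eqn:closed}) says that the class of $a$ in $\cO / t\cO$ is killed by all
$k$-derivations. This class is then a constant $c \in k$, and
$\eta - c \dlog t$ is regular.
\end{proof}

\begin{prop} \label{prop:residue}
A divisor $E$ on $\opn{Spec} R$ is a residue divisor if and only if
$[E] \in \Cl^\tau(R)$.
\end{prop}

\begin{proof}
The residue divisors form a group containing the principal divisors. If $mE$ is
a residue divisor and $m \neq 0$, then so is $E$. By (\ref{eqn:push}), for the
``if'' part it is enough to treat the restriction to $\opn{Spec} R$ of
$\pi_* F$, where $F$ is an algebraically trivial divisor on $\tilde X$. The
line bundle $\cO(F)$ is pulled back from an algebraically trivial line bundle on
the Albanese variety, so it has an integrable connection $\nabla$ (cf.\
\cite{MM}). Let $s$ be a rational section with divisor $F$, and write
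$\nabla s = \eta \otimes s$. Then $\eta$ is closed, and $\eta - \dlog f$ is
regular wherever $f$ is a local equation of $F$. This is the required form.

Conversely, let $E$ be a residue divisor, with form $\eta$. For each of the
finitely many prime divisors $Z \subset \tilde X$ along which $\eta$ has a pole,
choose an expression
\[ \eta = c_Z \dlog t_Z + dh_Z + \beta_Z \]
as in Lemma \ref{lem:normalform}. If $Z$ corresponds to a prime $\p$ of $R$,
take $c_Z = e_\p$ and $h_Z = 0$. Let $U_Z$ be an open set which meets $Z$, on
which $t_Z$ is an equation of $Z$ and $\beta_Z$ is regular.

Assume $n \geq 2$, and let $H, H'$ be very ample divisors on $\tilde X$. Let $C$
be the intersection of a general member of $|H'|$ with $n-2$ general members of
$|H|$. This is a smooth projective curve, not contained in the polar locus of
$\eta$ or of any $h_Z$. It meets each $Z$ transversally, at points which lie in
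$U_Z$ and on no other polar divisor of $\eta$. At such a point $\eta|_C$ has
residue $c_Z$. The residue theorem on $C$ gives
\[ \sum_Z c_Z \, (Z \cdot H' \cdot H^{n-2}) = 0 \quad \text{in } k . \]
Choose a $\Q$-linear map $\rho : k \to \Q$ with $\rho(1) = 1$, and put
$F := \sum \rho(c_Z) Z$. Then $F \cdot H' \cdot H^{n-2} = 0$ for every very ample
$H'$. By linearity the same holds for every $\Q$-divisor $H'$, in particular for
$H' = H$ and $H' = F$. By (A3), some positive multiple $mF$ is an algebraically
trivial divisor. If $n = 1$ we take $C = \tilde X$ and find $\deg F = 0$, with
the same conclusion.

Since $\rho$ fixes the integers $e_\p$, the restriction of $\pi_*(mF)$ to
$\opn{Spec} R$ is $mE$. Hence $m[E] \in \Cl^0(R)$.
\end{proof}

\section{Twisted Rings and Involutions}

The characteristic of $k$ is again arbitrary.

\begin{thm} \label{thm:twisted} {\rm (Twisted Rings)}\
Let $M, N$ be divisorial ideals of $R$. There is an isomorphism
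$\D(M) \cong \D(N)$ which is the identity on $R$ if and only if
$[M] - [N] \in \Cl^\tau(R)$.
\end{thm}

In particular the group $\Cl^\tau(R)$ does not depend on the choice of $X$.

\begin{proof}
Let $E = \sum e_\p \p$ with $e_\p = v_\p(N) - v_\p(M)$, so that
$[E] = [M] - [N]$. In characteristic $0$, Lemmas \ref{lem:extend} and
\ref{lem:aut}(a) show that the isomorphism exists exactly when $E$ is a residue
divisor. Now use Proposition \ref{prop:residue}.

In characteristic $p$, Lemmas \ref{lem:extend} and \ref{lem:aut}(b) show that
the isomorphism exists exactly when there are $u_q \in K^\times$ with
\begin{equation} \label{eqn:uq}
u_{pq} \in u_q (K^\times)^q, \qquad \opn{div}(u_q) \equiv E \pmod q .
\end{equation}
Suppose they exist. Then $[E]$ is divisible by every $q$. The group
$\Cl(R)/\Cl^0(R)$ is finitely generated by (A2), so the image of $[E]$ in it is
torsion of order prime to $p$. That is, $[E] \in \Cl^\tau(R)$.

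For the converse, note that $\Cl^\tau(R)$ is $p$-divisible. Indeed, let
$mc \in \Cl^0(R)$ with $am + bp = 1$. By (A1) we have $amc = pc'$ for some
$c' \in \Cl^0(R)$, and then $c = p(c' + bc)$. So if $[E] \in \Cl^\tau(R)$, we can
choose recursively divisors $E_q$ with classes in $\Cl^\tau(R)$, and functions
$f_q \in K^\times$, such that
\[ E_1 = E, \qquad E_q = p E_{pq} + \opn{div}(f_q) . \]
Put $u_1 := 1$ and $u_{pq} := u_q f_q^q$. By induction
$E = q E_q + \opn{div}(u_q)$, so (\ref{eqn:uq}) holds.
\end{proof}

We can now answer the question of the Introduction.

\begin{thm} \label{thm:main} {\rm (Symmetry)}\
Let $R$ be a normal domain, essentially of finite type over an algebraically
closed field $k$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\D(R)$ has an anti-automorphism mapping $R$ onto itself.
\item[(ii)] $\D(R)$ has an involution which is the identity on $R$.
\item[(iii)] $[\omega_R] \in \Cl^{\tau}(R)$.
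\end{enumerate}
If $R$ is local and $\opn{char} k = 0$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\D(R) \cong \D(R)^{\op}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\tau$ be as in (i), and let $g := \tau|_R$. The map
$P \mapsto g \circ P \circ g^{-1}$ is an automorphism of $\D(R)$ extending $g$.
Composing $\tau$ with its inverse, we get an anti-automorphism fixing $R$. This
extends to $\D(K)$, and is an involution by Lemma \ref{lem:aut}(c). Thus (i) and
(ii) are both equivalent to the existence of an isomorphism
$\D(R) \cong \D(R)^{\op}$ fixing $R$. By Proposition \ref{prop:transpose} and
Theorem \ref{thm:twisted}, this is equivalent to (iii).

Clearly (i) implies (iv). In characteristic $0$ the order of a product of nonzero
operators is the sum of their orders, so the group of units of $\D(R)$ is
$R^\times$. A local ring is generated by its units. Hence if $R$ is local, every
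anti-automorphism of $\D(R)$ maps $R$ onto itself.
\end{proof}

\begin{cor} \label{cor:rational}
Let $\opn{char} k = 0$, and let $R$ be local with rational singularities. Then
$\D(R) \cong \D(R)^{\op}$ if and only if $R$ is $\Q$-Gorenstein.
\end{cor}

\begin{proof}
It is enough to show that $\Cl^0(R) = 0$; we recall the standard argument. Write
$R = \cO_{X,x}$, and let $X'$ be an open neighborhood of $x$ on which
$\mathrm{R}^1 \pi_* \cO_{\tilde X}$ vanishes. Let $a : \tilde X \to G$ be the
Albanese map. Let $C$ be the normalization of a curve in the fibre of $\pi$ over
a closed point $z \in X'$. The map $H^1(G, \cO_G) \to H^1(C, \cO_C)$ factors
through $(\mathrm{R}^1 \pi_* \cO_{\tilde X})_z = 0$. In characteristic $0$ this
forces $C \to G$ to be constant. So $a$ contracts the fibres of $\pi$ over $X'$,
which are connected, and it descends to a morphism $X' \to G$. Every element of
$\Pic^0(\tilde X)$ is pulled back from $G$, so its push-forward is Cartier on
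$X'$. Now use (\ref{eqn:push}).
\end{proof}

\begin{cor} \label{cor:cone}
Let $\opn{char} k = 0$. Let $Y$ be a smooth projective variety of positive
dimension, $L$ an ample line bundle, $S = \bigoplus_{j \geq 0} H^0(Y, L^j)$, and
$R$ the local ring of $S$ at the vertex. Then $\D(R) \cong \D(R)^{\op}$ if and
only if $K_Y$ is numerically equivalent to a rational multiple of $L$. In that
case also $\D(S) \cong \D(S)^{\op}$.
\end{cor}

\begin{proof}
Take for $X$ the projective cone. The complement of its vertex is a line bundle
over $Y$, so $\Cl(X) = \Pic(Y)$ and $\Cl^0(X) = \Pic^0(Y)$. Moreover
$\Cl(S) = \Cl(R) = \Pic(Y)/\Z L$, and the canonical class is the image of $K_Y$
(see \cite[\S 3.1]{Ko} and \cite[\S 10]{Fo}). So for both $S$ and $R$, condition
(iii) says that $mK_Y \in \Z L + \Pic^0(Y)$ for some $m > 0$. By (A3), or
trivially if $Y$ is a curve, this is the stated numerical condition.
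\end{proof}

\begin{exa} \label{exa:matrices}
Take $Y = \PP^1 \times \PP^2$ and $L = \cO(1,1)$. Then $R$ is the local ring at
the origin of the $2 \times 3$ matrices of rank at most $1$. Since
$K_Y = \cO(-2,-3)$, the ring $\D(R)$ is not isomorphic to its opposite in
characteristic $0$.
\end{exa}

\begin{exa}
Let $\opn{char} k = p > 2$, and let $R$ be the $p$-th Veronese subring of
$k[x,y]$. Then $\Cl(R) = \Z/p$, so $\Cl^\tau(R) = 0$ by (A1). The canonical
class is $-2$. Hence no anti-automorphism of $\D(R)$ preserves $R$, although $R$
is $\Q$-Gorenstein.
\end{exa}

\begin{exa} \label{exa:completion}
Let $k = \C$, and let $Y$ be a curve of genus $g \geq 2$. Choose $L$ so that
$(\deg L) K_Y - (2g-2) L$ is not torsion. Then the local ring $R$ of the cone is
not $\Q$-Gorenstein, but $\D(R) \cong \D(R)^{\op}$ by Corollary \ref{cor:cone}.

Parameswaran and van Straten \cite{PS} show that every normal complex surface
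singularity is realized by an algebraic local ring whose class group is
generated by the canonical module. Let $R'$ be such a ring with the same
completion as $R$. It is not $\Q$-Gorenstein either, so $\Cl(R') = \Z$. By (A1),
$\Cl^\tau(R') = 0$. Therefore $\D(R') \not\cong \D(R')^{\op}$.
\end{exa}

\begin{rem}
If $\D(R)$ is a simple ring, it is Morita equivalent to its opposite. Indeed,
$\D(\omega_R)$ is then simple too. The operators from $R$ to $\omega_R$ and from
$\omega_R$ to $R$ form a Morita context whose two trace ideals are nonzero, hence
are the unit ideals. This applies to Example \ref{exa:matrices} over $\C$, by
\cite{LS}. So Theorem \ref{thm:main} alone does not obstruct an equivalence
between left and right modules.
\end{rem}

\section{Cones without Operators of Negative Degree}

{}From now on $k = \C$. Let $Y, L, S$ be as in Corollary \ref{cor:cone}, let
$\m = S_{>0}$, and let $R = S_\m$. The punctured cone
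$U = \opn{Spec} S \setminus \{\m\}$ is a $\mathbb{G}_m$-torsor over $Y$. By
(\ref{eqn:intersect}), the ring $A := \D(S)$ is the ring of global differential
operators on $U$. Let $\theta$ be the Euler operator. Then
\[ A = \bigoplus_{j \in \Z} A_j, \qquad
A_j = \{ P \in A \mid [\theta, P] = jP \} . \]

The invariant vector fields on $U$ form a vector bundle $\cE$ on $Y$, with an
exact sequence $0 \to \cO_Y \theta \to \cE \to T_Y \to 0$. The principal symbol
of an operator of order $r$ in $A_j$ is a section of $\Sym^r \cE \otimes L^j$,
and there are exact sequences
\begin{equation} \label{eqn:symbols}
0 \to \Sym^{r-1} \cE \xrightarrow{\ \theta\ } \Sym^r \cE \to \Sym^r T_Y \to 0 .
\end{equation}
This way of studying operators on cones goes back to \cite{BGG}; see also
\cite{Ma}.

We work in the following setting:
\begin{enumerate}
\item[($*$)] $Y = Z \times W$ and $L = L_Z \boxtimes L_W$. Here $\dim W > 0$, and
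$H^0(W, \Sym^i T_W) = 0$ for all $i > 0$. Either $Z$ is a point, or
$Z = \PP^1 \times \PP^1$ and $L_Z = \cO(1,2)$.
\end{enumerate}
In the second case the Lie algebra
$\g = \mathfrak{sl}_2 \times \mathfrak{sl}_2$ acts on $S$. Write $V_a$ for the
irreducible $\mathfrak{sl}_2$-module of dimension $a+1$. Normalize the Casimir
element $\Omega$ so that it acts on $V_a$ by $a(a+2)$, and let
$\Omega_1, \Omega_2$ be the two Casimir elements in the enveloping algebra
$\mathcal{U}(\g)$.

\begin{prop} \label{prop:degreezero}
Assume $(*)$. Then $A_j = 0$ for $j < 0$. If $Z$ is a point then
$A_0 = \C[\theta]$. Otherwise
\[ A_0 = \mathcal{U}(\g)[\theta] \big/
\bigl( \Omega_1 - \theta(\theta+2), \ \Omega_2 - 2\theta(2\theta+2) \bigr) . \]
In both cases $A_0$ has center $\C[\theta]$, and the annihilators of its finite
dimensional simple modules have zero intersection.
\end{prop}

\begin{proof}
Suppose $s$ is a nonzero section of $\Sym^i T_W \otimes L_W^j$ with $j < 0$. Then
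$i > 0$, as $L_W$ is ample. For large $N$ the product of $s^N$ with a nonzero
section of $L_W^{-jN}$ contradicts $(*)$. By the K\"unneth formula,
$H^0(Y, \Sym^i T_Y \otimes L^j) = 0$ for all $i \geq 0$ and $j < 0$. By
(\ref{eqn:symbols}) there are no nonzero symbols of negative degree, so
$A_j = 0$.

The K\"unneth formula also gives $H^0(Y, \Sym^r T_Y) = H^0(Z, \Sym^r T_Z)$. For
$r > 0$ this space is zero in the first case. In the second case it is spanned by
products of elements of $\g$. By (\ref{eqn:symbols}) and induction on $r$, the
algebra $\bigoplus_r H^0(Y, \Sym^r \cE)$ is generated by $\theta$, together with
$\g$ in the second case. By induction on the order, the same is true of $A_0$.
This settles the first case.

In the second case let $B$ be the displayed quotient of
$\mathcal{U}(\g)[\theta]$. We have
$S_j = V_j \otimes V_{2j} \otimes H^0(W, L_W^j)$. So the two relations hold in
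$A_0$, and we get a surjection $B \to A_0$. Recall that
$\mathcal{U}(\mathfrak{sl}_2) = \C[\Omega] \otimes \mathcal{H}$, where
$\mathcal{H} \cong \bigoplus_{a \geq 0} V_{2a}$ under the adjoint action. Thus
$B = \C[\theta] \otimes \mathcal{H} \otimes \mathcal{H}$, and the center of $B$ is
$B^{\g} = \C[\theta]$.

The map $\mathcal{H} \to \End V_j \cong \bigoplus_{a \leq j} V_{2a}$ is
surjective, so it is injective on the sum of the components with $a \leq j$.
Therefore a given nonzero element of $B$ acts nontrivially on the simple module
$V_j \otimes V_{2j}$ for all large $j$. This proves both that $B \cong A_0$ and
the assertion on annihilators.
\end{proof}

It follows that $I := A_{>0}$ is a two-sided ideal of $A$. The next lemma shows
that Morita equivalences preserve it.

\begin{lem} \label{lem:ideal}
Assume $(*)$, and let $\Lambda$ be $\D(S)$ or $\D(R)$. Let $J \subset \Lambda$ be
the intersection of the annihilators of the finite dimensional simple left
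modules.
\begin{enumerate}
\item[(a)] The inclusion $A \subset \Lambda$ induces isomorphisms
$A/I^m \cong \Lambda/J^m$ for all $m \geq 1$.
\item[(b)] The bijection on two-sided ideals induced by a Morita equivalence
between $\Lambda$ and $\Lambda^{\op}$ sends $J^m$ to $J^m$.
\end{enumerate}
\end{lem}

\begin{proof}
(a)\ Write $\Lambda = \Sigma^{-1} A$, where $\Sigma$ is $\{1\}$ or
$S \setminus \m$. Since $\m \subset I$, the elements of $\Sigma$ are invertible in
$A/I^m$. So there is a surjective homomorphism $\Lambda \to A/I^m$ with kernel
$\Sigma^{-1} I^m$. Put $J' := \Sigma^{-1} I$. Then $(J')^m$ is contained in this
kernel and also contains it. It remains to show that $J' = J$.

On a finite dimensional $\Lambda$-module, $A_j$ raises the generalized eigenvalues
of $\theta$ by $j$. So a power of $I$, and hence a power of $J'$, kills the module.
Thus the finite dimensional simple $\Lambda$-modules are those of
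$\Lambda/J' = A_0$. Proposition \ref{prop:degreezero} gives $J = J'$.

\medskip \noindent (b)\
By vector space duality, using right modules in the definition gives the same ideal
$J$. An equivalence of module categories has the form $\opn{Hom}(Q, -)$ with $Q$
finitely generated projective. So it preserves finite dimensional simple modules,
and so does its inverse. The induced bijection on ideals respects annihilators,
intersections and products.
\end{proof}

\section{From Morita Equivalences to Isomorphisms}

In this section $(*)$ holds with $Z$ a point. Thus $Y = W$ and $A_0 = \C[\theta]$.

\begin{prop} \label{prop:graded}
Let $\Lambda$ be $\D(S)$ or $\D(R)$. If $\Lambda$ is Morita equivalent to
$\Lambda^{\op}$, then $A$ has an anti-automorphism which preserves the grading.
\end{prop}

\begin{proof}
Let $Q$ be an invertible $\Lambda^{\op}$-$\Lambda$-bimodule. By Lemma
\ref{lem:ideal}, $Q_m := Q/QJ^m$ is an invertible
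$(A/I^m)^{\op}$-$(A/I^m)$-bimodule. The right module $Q_1$ is finitely generated
projective over $\C[\theta]$, with commutative endomorphism ring. So it is free of
rank one. Lift a generator to $e \in Q$. The ideal $I/I^m$ is nilpotent and $Q_m$
is projective, so by Nakayama's lemma $e$ is a basis of the right module $Q_m$.
The rule $P \cdot e = e \cdot \tau_m(P)$ defines compatible anti-automorphisms
$\tau_m$ of the rings $A/I^m$. Let $\tau$ be the resulting anti-automorphism of
$\hat A := \varprojlim A/I^m$, and let $\hat I_m$ be the kernel of
$\hat A \to A/I^m$.

Since $\tau_1$ is an automorphism of $\C[\theta]$, we have
$\tau(\theta) = a\theta + c + y$ with $a \in \C^\times$, $c \in \C$ and
$y \in \hat I_1$. We remove $y$ by conjugation. Suppose $y \in \hat I_m$. The space
$I^m/I^{m+1}$ is graded in positive degrees, so $\opn{ad} \theta$ is bijective on
it. Choose $z \in I^m$ with $a[\theta, z] \equiv y$ modulo $\hat I_{m+1}$. Then
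\[ (1+z)(a\theta + c + y)(1+z)^{-1} \equiv a\theta + c + y - a[\theta,z]
\equiv a\theta + c \pmod{\hat I_{m+1}} . \]
The product of the successive elements $1+z$ converges to a unit of $\hat A$.
Composing $\tau$ with conjugation by this unit, we may assume that
$\tau(\theta) = a\theta + c$.

The ideal $I^m$ is graded and lies in $A_{\geq m}$, so taking homogeneous
components embeds $\hat A$ in $\prod_j A_j$. Hence the eigenspaces of
$\opn{ad} \theta$ on $\hat A$ are exactly the nonzero $A_j$. Applying $\tau$ to
$[\theta, P] = jP$ gives $[\theta, \tau(P)] = -(j/a) \tau(P)$. Thus multiplication
by $-1/a$ permutes the set $\{ j > 0 \mid A_j \neq 0 \}$. It must fix the least
element, so $a = -1$. Therefore $\tau(A_j) = A_j$ for all $j$.
\end{proof}

We still have to recognize $S$ inside $A$. As in \cite{ML}, we use the elements
$P$ for which $\opn{ad} P$ is locally nilpotent. Every element of $S$ has this
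property.

\begin{lem} \label{lem:nilpotent}
Suppose $Y$ is not uniruled. Let $P \in A_j$ with $j > 0$, and assume that
$\opn{ad} P$ is locally nilpotent on $A$. Then $P \in S$.
\end{lem}

\begin{proof}
Suppose $P$ has order $r \geq 1$. Let $\sigma \in \cO(T^*U)$ be its principal
symbol, and let $\xi = \{\sigma, -\}$ be the Hamiltonian derivation. For $f \in S$
the operator $(\opn{ad} P)^N f$ has order at most $N(r-1)$, and its symbol of that
order is $\xi^N f$. So $\xi^N f = 0$ for large $N$.

The ring homomorphism $f \mapsto \sum_N t^N \xi^N f / N!$ therefore defines a
morphism $\mathbb{A}^1 \times T^*U \to \opn{Spec} S$, which at $t = 0$ is the
projection to $U$. It induces a dominant rational map
$\mathbb{A}^1 \times T^*U \dashrightarrow Y$. Since $Y$ is not uniruled, this map
does not depend on $t$. So $\xi$ kills all rational functions pulled back from $Y$.

Choose local coordinates $y_i$ on $Y$ and a local trivialization of $U$. The symbols
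$p_i$ of $\partial/\partial y_i$ and the symbol of the Euler operator, which we also
denote by $\theta$, are fibre coordinates on $T^*U$. We have
$\partial \sigma / \partial p_i = \xi(y_i) = 0$. Hence $\sigma = h \theta^r$ for a
nonzero function $h$ on $U$ of degree $j$, that is, $h \in S_j$. From
$\{\theta, h\} = jh$ we get
\[ \xi(h^a \theta^b) = j(ra - b) \, h^{a+1} \theta^{b+r-1} . \]
By induction,
\[ \xi^N h = j^N \, r(r+1) \cdots (r+N-1) \, h^{N+1} \theta^{N(r-1)} . \]
This is never zero, a contradiction.
\end{proof}

\begin{thm} \label{thm:morita} {\rm (Morita Equivalence)}\
Let $Y$ be a smooth complex projective variety of positive dimension, not uniruled,
with $H^0(Y, \Sym^i T_Y) = 0$ for all $i > 0$. Let $L$ be ample, and let $\Lambda$
be $\D(S)$ or $\D(R)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda$ is Morita equivalent to $\Lambda^{\op}$.
\item[(ii)] $\Lambda \cong \Lambda^{\op}$.
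\item[(iii)] $K_Y$ is numerically equivalent to a rational multiple of $L$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary \ref{cor:cone}, (iii) implies (ii), and clearly (ii) implies (i).
Assume (i), and let $\tau$ be the graded anti-automorphism of Proposition
\ref{prop:graded}. Both $\tau$ and $\tau^{-1}$ preserve local nilpotence of
$\opn{ad}$. By Lemma \ref{lem:nilpotent} they preserve $\m$, and hence $S$. So
$\tau$ extends to an anti-automorphism of the localization $\D(R)$, and Corollary
\ref{cor:cone} gives (iii).
\end{proof}

If $K_Y$ is ample, then $Y$ is not uniruled, and $H^0(Y, \Sym^i T_Y) = 0$ for
$i > 0$ by a theorem of Kobayashi \cite{Kb}. So the theorem applies to every
polarization of such a variety.

\section{A Rational Singularity without Side Changing}

Lemma \ref{lem:nilpotent} is not available when $Y$ is uniruled. In the second case
of $(*)$ we use instead the ideals of $A_0$. For $\mu \in \C$ put
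\[ \mathcal{U}_\mu := \mathcal{U}(\mathfrak{sl}_2) / (\Omega - \mu(\mu+2)) . \]
This algebra has center $\C$. If $\mu \in \Z \setminus \{-1\}$ it has a nonzero
finite dimensional module and is not simple. For all other $\mu$ it is simple and
infinite dimensional \cite{Di}.

\begin{lem} \label{lem:fibres}
Assume $(*)$ with $Z = \PP^1 \times \PP^1$. For $\lambda \in \C$ put
$B_\lambda := A_0/(\theta - \lambda)$.
\begin{enumerate}
\item[(a)] $B_\lambda$ has a nonzero finite dimensional module if and only if
$\lambda \in \Z \setminus \{-1\}$.
\item[(b)] $B_\lambda$ fails to be simple if and only if
$\lambda \in \frac12 \Z \setminus \{-\frac12\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition \ref{prop:degreezero},
$B_\lambda = \mathcal{U}_\lambda \otimes \mathcal{U}_{2\lambda}$. This algebra has a
nonzero finite dimensional module exactly when both factors do. As the factors have
center $\C$, it is simple exactly when both factors are. Now note that
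$\lambda \in \Z \setminus \{-1\}$ implies $2\lambda \in \Z \setminus \{-1\}$.
\end{proof}

Each of the two sets in the lemma is symmetric about a point, but the two points
are different. This is what rules out an equivalence.

\begin{thm} \label{thm:example} {\rm (Failure of Side Changing)}\
Let $W$ be a smooth complex cubic surface, $Y = \PP^1 \times \PP^1 \times W$ and
$L = \cO(1) \boxtimes \cO(2) \boxtimes \cO_W(1)$. Then $\opn{Spec} S$ is a normal
variety of dimension $5$ with an isolated rational singularity. If $\Lambda$ is
$\D(S)$ or $\D(R)$, the categories of left and of right $\Lambda$-modules are not
equivalent.
\end{thm}

\begin{proof}
The variety $Y$ is Fano, so $H^i(Y, L^j) = 0$ for $i > 0$ and $j \geq 0$ by Kodaira
vanishing. Hence the vertex is a rational singularity \cite[\S 3.1]{Ko}. For a
smooth cubic surface one has $T_W \cong \Omega^1_W(1)$ and
$H^0(W, \Sym^i T_W) = 0$ for all $i > 0$; see \cite{BD} and \cite{HLS}. So $(*)$
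holds.

Suppose $\Phi$ is an equivalence from left to right $\Lambda$-modules. By Lemma
\ref{lem:ideal} it restricts to an equivalence from left to right $A_0$-modules, and
this induces an automorphism of the center $\C[\theta]$ of $A_0$. So there is an
affine bijection $\alpha : \C \to \C$ such that $\Phi$ restricts to an equivalence
from left $B_\lambda$-modules to right $B_{\alpha(\lambda)}$-modules, for every
$\lambda$.

The two properties in Lemma \ref{lem:fibres} are invariant under Morita equivalence
and under passing to the opposite ring. Therefore $\alpha$ permutes each of the sets
$\Z \setminus \{-1\}$ and $\frac12 \Z \setminus \{-\frac12\}$. From the first set we
see that $\alpha$ has slope $\pm 1$, preserves $\Z$, and fixes $-1$. From the second
we see that it fixes $-\frac12$. So $\alpha$ is the identity.

Since $A$ has no elements of negative degree, there is an exact sequence of left
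$A/I^2$-modules, and hence of left $\Lambda$-modules,
\[ 0 \to S_1 \to S/S_{\geq 2} \to S_0 \to 0 . \]
Its ends are $A_0$-modules, on which $\theta$ acts by $1$ and by $0$ respectively.
It does not split, because $\m$ kills both ends but not the middle term. Applying
$\Phi$ we get a non-split exact sequence of right $\Lambda$-modules
\[ 0 \to N_1 \to N \to N_0 \to 0 , \]
in which $\theta$ acts on $N_1$ by $1$ and on $N_0$ by $0$. By Lemma
\ref{lem:ideal}, $N$ is a right $A/I^2$-module.

The operator $\theta$ is diagonalizable on $N$, with eigenvalues $0$ and $1$. Its
kernel $N'$ is a vector space complement to $N_1$. For $v \in N'$ and $P \in A_j$
we have
\[ (vP)\theta = v(\theta P - jP) = -j \, vP . \]
Thus $vP \in N'$ if $j = 0$, and $vP = 0$ if $j > 0$. So $N'$ is a submodule and the
sequence splits. This contradiction proves the theorem.
\end{proof}

\begin{question}
Rational surface singularities are $\Q$-Gorenstein, so by Corollary
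\ref{cor:rational} there is no such example in dimension $2$. Is there one with
rational singularities in dimension $3$ or $4$?
\end{question}

\end{document}
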